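\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\hF}{{\widehat F}}
\newcommand{\hM}{{\widehat M}}
\newcommand{\hm}{{\widehat m}}
\newcommand{\tphi}{{\widetilde\varphi}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\eps}{\epsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
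\newcommand{\Div}{\operatorname{div}}
\newcommand{\drop}{\operatorname{drop}}

\title{Generic convergence to a $3/2$-stable L\'evy process for deterministic incompressible flows with no-slip walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that L\'evy superdiffusion is generic for smooth incompressible channel flows with no-slip walls, driven by an expanding map. For an open and dense set of such flows satisfying a bunching condition, the Birkhoff sums of every smooth observable, normalised by $n^{2/3}$, converge in the Skorohod $\cM_1$ topology to an explicit $3/2$-stable L\'evy process. A wall contributes to the limit exactly when the mean shear along it has no zeros and the observable has nonzero average there. In particular, a generic chaotic perturbation of Poiseuille flow disperses tracers according to a stable law, for almost every state of the driver.

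The proof uses no inducing scheme. For observables adapted to a wall, it gives a L\'evy limit with a random scale for flows of arbitrary amplitude, which need not be ergodic.
\end{abstract}

\section{Introduction}

Smooth observables of a strongly chaotic system are expected to satisfy the central limit theorem and its functional version, the weak invariance principle (WIP). When orbits linger near a set where hyperbolicity is lost, Brownian motion may give way to an $\alpha$-stable L\'evy process, and the normalisation $n^{1/2}$ to $n^{1/\alpha}$. Stable limits have been proved for intermittent maps~\cite{G04,MZ}, skew products with a neutral curve~\cite{G07}, almost Anosov flows~\cite{Bruin} and billiards with flat cusps~\cite{JZ,JPZ,MV}. Melbourne \& Varandas~\cite{MV} showed how a stable law for a return time leads to a WIP in the $\cM_1$ or $\cM_2$ topology. The theory now includes a detailed description of the mode of convergence~\cite{JMPVZ,FFMT}, homogenisation~\cite{CKM}, local limit theorems~\cite{MPT} and noncompact billiards~\cite{LPZ}.

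In all of these examples a degeneracy is inserted by hand, such as a neutral point of prescribed order or a cusp of prescribed shape, and $\alpha$ is a free parameter of the model. This leaves a basic question. Is there a physically natural class of smooth deterministic systems whose \emph{typical} members converge to a L\'evy process, with an index selected by the class itself?

In this paper we give such a class, taken from chaotic advection~\cite{Aref}. The only constraints on the velocity field are incompressibility and the no-slip boundary condition. Together they force the index $\alpha=3/2$.

\begin{example}\label{ex}
Let $\T=\R/\Z$ and let $\A=\T\times[0,1]$ be a periodic channel with coordinates $q=(x,y)$. The \emph{driver} is a $C^\infty$ covering $E:\T\to\T$ of degree at least $2$ that preserves orientation and Lebesgue measure, for instance the doubling map. Then $\lambda=\min E'>1$. Every smooth orientation-preserving expanding circle map is smoothly conjugate to such a map.

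Let $\cU$ be the Fr\'echet space of $C^\infty$ velocity fields $u:\T\times[0,1]\times\A\to\R^2$ with $\Div_qu=0$ and $u=0$ on $\partial\A$. Given a state $\omega\in\T$ of the driver, a tracer moves according to
\[
\dot q=u(E^n\omega,t-n,q),\qquad n\le t<n+1 .
\]
Write $g_\omega:\A\to\A$ for the time-one map and $g^n_\omega=g_{E^{n-1}\omega}\circ\dots\circ g_\omega$. The dynamics is described by the volume-preserving map
\[
F:M\to M,\qquad M=\T\times\A,\qquad F(\omega,q)=(E\omega,g_\omega q).
\]
Let $\Lambda=\lim_n\sup_{\omega,q}\|Dg_\omega^n(q)\|^{1/n}$. We call $u$ \emph{bunched} if $\Lambda^5<\lambda$. This is an open condition. It holds near every steady shear flow, and it holds for any given $u$ if $E$ is sufficiently expanding.

Label the walls by $j\in\{0,1\}$, and let $y_0=y$, $y_1=1-y$ be the distances to them. The \emph{wall shear} and its mean are
\[
a_j(\omega,x)=\int_0^1\partial_{y_j}u^x\big|_{y_j=0}\,dt,\qquad \bar a_j(x)=\int_\T a_j(\omega,x)\,d\omega .
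\]
Wall $j$ is \emph{attached} if $\bar a_j$ has no zeros. It is \emph{separated} if $\bar a_j$ has zeros and they are all simple. For an attached wall, define
\[
\ell_j=\int_\T|\bar a_j|^{-1/2}\,dx,\qquad
\langle v\rangle_j=\frac1{\ell_j}\int_{\T^2}v\big|_{y_j=0}\,|\bar a_j|^{-1/2}\,dx\,d\omega,
\]
\begin{equation}\label{eq:sigma}
b_j=\frac{\bar a_j}{2|\bar a_j|^{1/2}}\,\partial_x\Big(\frac{a_j}{\bar a_j}\Big),\qquad
\sigma_j^2=\langle b_j^2\rangle_j+2\sum_{k\ge1}\langle b_j\cdot b_j\circ E^k\rangle_j ,
\end{equation}
where $E$ acts on the variable $\omega$. When $\sigma_j>0$, put $c_j=(\ell_j/\sigma_j)^{2/3}$. Let $W,W^0,W^1$ be independent copies of the totally skewed $3/2$-stable L\'evy process with
\[
\E\, e^{i\theta W(t)}=e^{t\Phi(\theta)},\qquad \Phi(\theta)=-|\theta|^{3/2}(1+i\sgn\theta).
\]
For $v:M\to\R$, set $S_nv=\sum_{k<n}v\circ F^k$ and $W^v_n(t)=n^{-2/3}S_{[nt]}v$.

\begin{thm}\label{thm:generic}
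There is an open and dense subset of the bunched velocity fields on which the following holds. Each wall is either separated, or attached with $\sigma_j>0$. For every $v\in C^\infty(M)$ with mean zero,
\[
W_n^v\to_w\sum_{j\ \mathrm{attached}}\langle v\rangle_j\,c_j\,W^j\qquad\text{in $(D[0,\infty),\cM_1)$},
\]
with respect to every absolutely continuous probability measure on $M$.
\end{thm}

So the limit is nondegenerate if and only if $\langle v\rangle_j\neq0$ for some attached wall. In that case convergence fails in the $\cJ_1$ topology, because the jumps of $W_n^v$ tend to zero. Unlike for billiards~\cite{MV}, no sign condition on $v$ is needed for $\cM_1$-convergence.

The observable of most physical interest is the position $x(t)\in\R$ along the unrolled channel. Let $\bar u=\int u^x\,d\omega\,dt\,dq$ be the mean velocity.

\begin{thm}\label{thm:pois}
Let $u_0=(Cy(1-y),0)$, $C\neq0$, be a Poiseuille flow. For an open and dense set of $u$ in a neighbourhood of $u_0$, both walls are attached, $\sigma_0,\sigma_1>0$ and $\bar u\neq0$. Moreover, with $c=(\ell_0/\sigma_0+\ell_1/\sigma_1)^{2/3}$:
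\begin{itemize}
\item[(a)] If $(\omega,q(0))$ has an absolutely continuous distribution, then
\[
n^{-2/3}\big(x(nt)-x(0)-\bar u\,nt\big)\to_w-\bar u\,c\,W(t)\qquad\text{in $(D[0,\infty),\cM_1)$}.
\]
\item[(b)] For almost every fixed $\omega$, if $q(0)$ is uniformly distributed in $\A$, then
\[
t^{-2/3}\big(x(t)-x(0)-\bar u\,t\big)\to_d-\bar u\,c\,W(1)\qquad\text{as $t\to\infty$}.
\]
\end{itemize}
\end{thm}

Part (b) concerns a cloud of dye in one deterministic flow. The jumps of the limit correspond to tracers that are held up near a wall and fall behind the cloud.
\end{example}

\begin{rmk}
(a) The importance of no-slip walls is well known in physics. Chertkov \& Lebedev~\cite{CL} and Lebedev \& Turitsyn~\cite{LT} describe the wall region by an eddy diffusivity proportional to $y^4$. In that approximation $1/y$ is a Bessel process of dimension $-1$, and the index $3/2$ can be read off from results on one-dimensional diffusions~\cite{FT,Beth}. We know of no earlier proof for a deterministic flow. Jones \& Young~\cite{JY} found a weaker anomaly for steady flow in a twisted pipe. The L\'evy flights in the experiment~\cite{SWS} are attributed to sticking near vortices and jets, which we do not address.

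\smallskip\noindent
(b) Genericity is relative to $\cU$, so incompressibility and the no-slip condition are never perturbed. The velocity is prescribed or solves the Stokes equations (Remark~\ref{rmk:stokes}). We do not treat general Anosov drivers. For a separated wall we prove only that its contribution is $O(n^{2/3-\delta})$ for some $\delta>0$.
\end{rmk}

\paragraph{Strategy of proof}
The method of~\cite{MV} needs a Young tower. Here the tracer coordinates form a two-dimensional centre direction, and we have neither a tower nor information on its Lyapunov exponents. We proceed instead as follows.
\begin{center}\small
\begin{tabular}{lccccc}
\hline\\[-1.5ex]
walls & correctors &$\Longrightarrow$& approximate eigenfunction &$\Longrightarrow$& WIP for $w_j$\\[1ex]
interior & spanning &$\Longrightarrow$& variance bound &$\Longrightarrow$& $v-\sum\langle v\rangle_jw_j$ negligible\\[1ex]\hline
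\end{tabular}
\end{center}
Near an attached wall, we compare the transfer operator with a Bessel generator by the perturbed test function method~\cite{PSV}. This produces an observable $w_j$ and an explicit approximate eigenfunction of its twisted transfer operator. The error is small enough that the ergodic theorem can take the place of a spectral gap. Eigenfunctions play a similar role in the kinetic problems of~\cite{LP,BM}.

In the interior, we write an observable as a divergence and split it into two parts. One decorrelates because of the stable direction and the other because of the unstable direction. This is in the spirit of forward-backward martingale decompositions~\cite{LZ} and $H_{-1}$ estimates~\cite{KV}. It requires that the unstable directions over different pasts span the tangent space, a relative of Tsujii's transversality condition~\cite{Tsujii}.

Section~\ref{sec:prel} sets up the framework and Section~\ref{sec:results} states the general results. The correctors are built in Section~\ref{sec:corr} and used in Section~\ref{sec:wall} to prove the limit law for $w_j$. Section~\ref{sec:moment} contains the moment estimates, and Section~\ref{sec:proof} completes the proofs of the general results. Section~\ref{sec:generic} deals with genericity and proves Theorems~\ref{thm:generic} and~\ref{thm:pois}.

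\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$. The constant may depend on the flow, on a fixed observable, on a time horizon $T$ and on Fourier variables $\theta$, but not on the parameters $n,L,Z,\delta,\eps$. We write $m$ for Lebesgue measure on $M$, $p=(\omega,q)$ for points of $M$, and $\rho=y(1-y)$.

\section{Preliminaries}\label{sec:prel}

\subsection{Transfer operators}

The transfer operators of $E$ and $F$ are
\[
Pf(\omega)=\sum_{E\eta=\omega}\frac{f(\eta)}{E'(\eta)},\qquad
\cP f(\omega,q)=\sum_{E\eta=\omega}\frac{f(\eta,g_\eta^{-1}q)}{E'(\eta)} .
\]
Both fix the constants. We let $P$ act on functions of $(\omega,x)$ with $x$ as a parameter. It has a spectral gap on $C^r(\T)$ for each $r\ge1$~\cite{Baladi}. Hence if $f$ is smooth and $\int f\,d\omega\equiv0$, then $(P-1)\gamma=f$ has the smooth solution $\gamma=-\sum_{k\ge0}P^kf$, and $\|\gamma\|_{C^r}\ll\|f\|_{C^{r+1}}$.

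Let $\osc\chi(p)$ denote the diameter of the finite set $\chi(F^{-1}p)$.

\begin{prop}\label{prop:mart}
If $\chi:M\to\R$ is bounded and measurable, then
\[
\big\|\max_{l\le n}|S_l(1-\cP)\chi|\big\|_2\le4\sqrt n\,\|\osc\chi\|_2+2\|\chi\|_\infty .
\]
\end{prop}

\begin{proof}
Put $\mu=\chi-(\cP\chi)\circ F$. Then $(1-\cP)\chi=\mu+(\cP\chi)\circ F-\cP\chi$, with $\cP\mu=0$ and $|\mu|\le(\osc\chi)\circ F$. The functions $\mu\circ F^k$ are reverse martingale differences, so Doob's inequality applies.
\end{proof}

\subsection{The walls}\label{sec:walls}

The map $g_\omega$ fixes $\partial\A$ pointwise and has Jacobian $1$. So in the coordinates $(x,y_j)$, dropping the index $j$,
\begin{equation}\label{eq:g}
g_\omega^{\pm1}(x,y)=\big(x\pm ay+O(y^2),\ y\mp\tfrac12y^2\partial_xa+O(y^3)\big).
\end{equation}

Call a vector field $V$ on $\A$ \emph{no-slip} if it is divergence-free and vanishes on $\partial\A$. Then $V=(\rho V^1,\rho^2V^2)$, and we call $(V^1,V^2)$ its \emph{normalised components}. On wall $j$ they equal $(\alpha,-\frac12(-1)^j\partial_x\alpha)$, where $\alpha=\partial_{y_j}V^x$ is the wall shear of $V$. By~\eqref{eq:g}, pushing forward by $g_\omega$ does not change $\alpha$.

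For an attached wall, $\int b\,d\omega\equiv0$. Put
\begin{equation}\label{eq:gamma}
\gamma=-\sum_{k\ge1}P^kb,\qquad\text{so that}\quad (P-1)\gamma=Pb .
\end{equation}
Then $b-\gamma+\gamma\circ E\in\ker P$, and $\sigma^2=\langle(b-\gamma+\gamma\circ E)^2\rangle$. Thus $\sigma=0$ forces $b=\gamma-\gamma\circ E$. In particular, $\sigma>0$ unless $a(\omega_*,\cdot)$ is a multiple of $\bar a$ at every fixed point $\omega_*$ of $E$.

\subsection{Unstable directions}\label{sec:unstable}

In this subsection $u$ is bunched. Let $(\hM,\hF,\hm)$ be the natural extension. Its points are pasts $(p_{-k})_{k\ge0}$, where $p_{-k}=(\omega_{-k},q_{-k})$, and we write $p=p_0$. Put $\lambda_k=(E^k)'(\omega_{-k})\ge\lambda^k$. Given $p$, the point $p_{-k}$ has conditional probability $\lambda_k^{-1}$. Let $\E_k$ be conditional expectation given $p_{-k}$. Functions on $\hM$ are differentiated by moving $p$ and continuing its past continuously.

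Let $\cC^r$ consist of the sums $f=\sum_{k\ge0}f_k(p_{-k})$ with $f_k\in C^r(M)$ and $\|f_k\circ F^{-k}\|_{C^r}\ll\tau^k$ for some $\tau<1$, uniformly over the inverse branches $F^{-k}$. This class is an algebra, it is invariant under composition with $\hF^{-1}$, and differentiation maps it into $\cC^{r-1}$. The derivatives of $\log\lambda_k$ are bounded uniformly in $k$. Hence for $f\in\cC^r$ we have $\E_0f\in C^r(M)$, and also $|f-\E_kf|\ll\tau^k$.

Choose $\Lambda_1>\Lambda\ge1$ with $\Lambda_1^5<\lambda$. A $2\times2$ matrix of determinant $1$ has the same norm as its inverse, so $\|DF^{-k}\|\ll\Lambda_1^k$. The chain rule and induction on $r$ give
\begin{equation}\label{eq:branch}
\|D^rF^{-k}\|\ll\Lambda_1^{rk},\qquad 1\le r\le5 .
\end{equation}
The field $\xi_\omega=(Dg_\omega)^{-1}\partial_\omega g_\omega$ is no-slip, so $\xi=(\partial_y\psi,-\partial_x\psi)$ for some $\psi\in C^\infty(M)$. By~\eqref{eq:branch}, $\Psi=\sum_{k\ge1}\lambda_k^{-1}\psi(p_{-k})$ lies in $\cC^5$. Define
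\begin{equation}\label{eq:s}
s=(\partial_y\Psi,-\partial_x\Psi)=\sum_{k\ge1}\lambda_k^{-1}(g^k_{\omega_{-k}})_*\,\xi_{\omega_{-k}} .
\end{equation}
Each term is no-slip, and each division by $\rho$ costs one derivative. Therefore $s=(\rho s^1,\rho^2s^2)$ with $s^1,s^2\in\cC^2$. The unstable direction is spanned by
\[
X=\partial_\omega+s\cdot\nabla_q=\partial_\omega+s^1\rho\,\partial_x+s^2\rho^2\partial_y .
\]
Indeed,~\eqref{eq:s} gives $DF(1,s)=E'\cdot(1,s\circ\hF)$, so that
\begin{equation}\label{eq:X}
X(f\circ\hF^{-k})=\lambda_k^{-1}(Xf)\circ\hF^{-k}.
\end{equation}
Let $J=-\lim_k\partial_\omega\log\lambda_k$, which lies in every $\cC^r$, and put $Yf=Xf+Jf$.

\begin{prop}\label{prop:Y}
For $f\in\cC^1$, we have $\E_0(Yf)=\Div(\E_0f,\E_0(fs))$, where $\Div$ is the divergence on $M$. In particular, $\int Yf\,d\hm=0$.
\end{prop}

\begin{proof}
If $f$ depends only on $p_{-k}$ and $l\ge k$, then $\E_0f$ is the sum of $\lambda_l^{-1}f$ over the branches of depth $l$. Differentiating and letting $l\to\infty$ gives $\partial_\omega\E_0f=\E_0(\partial_\omega f+Jf)$. This extends to $\cC^1$ by summation. Next, $\E_0$ commutes with derivatives in $q$, and $\Div_qs=0$. This proves the identity. The integral vanishes because $s=0$ on $\partial M$.
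\end{proof}

We say that $u$ is \emph{spanning} if for every $p\in M$, including boundary points, the values of $(s^1,s^2)$ over the pasts of $p$ do not lie on an affine line. Put $\bs=(1,s^1,s^2)^T$. Every cylinder of pasts has positive probability, so spanning is equivalent to invertibility, at every point of $M$, of the $C^2$ matrix function
\[
\Gamma=\E_0(\bs\,\bs^T).
\]

\begin{prop}\label{prop:sigma}
If $u$ is spanning and wall $j$ is attached, then $\sigma_j>0$.
\end{prop}

\begin{proof}
The wall shear of $s$ is $\alpha=\sum_{k\ge1}\lambda_k^{-1}\partial_\omega a(\omega_{-k},x)$. Hence
\[
\sum_{k\ge1}\lambda_k^{-1}\partial_\omega b(\omega_{-k},x)=\tfrac12|\bar a|^{-1/2}\big(\partial_x\alpha-\alpha\,\bar a'/\bar a\big),
\]
which is a nonzero linear form in $(s^1,s^2)$. If $\sigma=0$, then $b=\gamma-\gamma\circ E$ and the left side telescopes to $-\partial_\omega\gamma(\omega_0,x)$. This does not depend on the past, contradicting spanning.
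\end{proof}

\section{Statement of main results}\label{sec:results}

Our first result assumes nothing about the flow away from the walls. In particular, $F$ need not be partially hyperbolic or ergodic.

\begin{thm}[WIP for wall observables]\label{thm:wall}
Let $u\in\cU$ be arbitrary, and let $\mathcal I$ be the set of attached walls with $\sigma_j>0$. For each $j\in\mathcal I$ there exist
\begin{itemize}
\item a mean zero $w_j\in C^\infty(M)$, equal to $1$ on wall $j$ and to $0$ near the other wall,
\item a bounded $F$-invariant function $\varrho_j^*\ge0$ with $\int\varrho_j^*\,dm=1$,
\end{itemize}
such that for all real $\theta_j$, the observable $U=\sum_{j\in\mathcal I}\theta_jw_j$ satisfies
\[
W_n^U\to_w\sum_{j\in\mathcal I}\theta_j\,c_j\,(\varrho_j^*)^{2/3}\,W^j\qquad\text{on $(M,m)$ in $(D[0,\infty),\cM_1)$}.
\]
Here the $\varrho_j^*$ are random variables on $(M,m)$, independent of $W^0$ and $W^1$.
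\end{thm}

Call $u$ \emph{regular} if it is bunched and spanning and each wall is attached or separated.

\begin{thm}[WIP]\label{thm:wip}
If $u$ is regular, then $F$ is ergodic and the conclusions of Theorem~\ref{thm:generic} hold.
\end{thm}

\begin{thm}[Quenched stable law]\label{thm:quenched}
Let $u$ be regular and let $v\in C^\infty(M)$ have mean zero. For almost every $\omega$, the law of $q\mapsto n^{-2/3}S_nv(\omega,q)$ under area on $\A$ converges to the law of $\sum_{j\ \mathrm{attached}}\langle v\rangle_jc_jW^j(1)$.
\end{thm}

\section{Correctors near an attached wall}\label{sec:corr}

Fix an attached wall and drop the index $j$, so that $y$ is the distance to this wall. Put
\[
z=\frac1{y\,|\bar a(x)|^{1/2}},\qquad D=z\frac{d}{dz},\qquad
\cA=\frac{\sigma^2}2z^{-2}(D^2-3D)=\frac{\sigma^2}2\Big(\frac{d^2}{dz^2}-\frac2z\frac d{dz}\Big).
\]
Then $z$ is bounded below on $M$, and $dm=|\bar a|^{-1/2}z^{-2}\,d\omega\,dx\,dz$. Note that $\cA z^2=-\sigma^2$ and $\cA z^3=0$. Choose $K$ with $K^{-1}\le z\circ F/z\le K$. For smooth $\varphi:(0,\infty)\to\mathbb C$, define
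\[
[\varphi](z)=\max_{0\le k\le4}\ \sup_{z/K\le z'\le Kz}|D^k\varphi(z')| .
\]
Fix a smooth cutoff $\vartheta_0(y)$ equal to $1$ for $y\le\frac14$ and to $0$ for $y\ge\frac12$.

\begin{lemma}\label{lem:corr}
There are smooth functions $\mu_1,\mu_2$ of $x$ and $\gamma_1,\gamma_2,\gamma_3$ of $(\omega,x)$ with the following property. Given $\varphi$, let
\[
\tphi=\vartheta_0\cdot(\varphi+z^{-1}f_1+z^{-2}f_2),\quad f_1=(\gamma+\mu_1)D\varphi+\mu_2D^2\varphi,\quad f_2=\sum_{k=1}^3\gamma_kD^k\varphi,
\]
with $\gamma$ as in~\eqref{eq:gamma}. Then, on $\{y>0\}$ and uniformly in $\varphi$,
\[
(\cP-1)\tphi=\cA\varphi+O(z^{-3}[\varphi]),\qquad |\tphi-\varphi|+\osc\tphi\ll z^{-1}[\varphi].
\]
\end{lemma}

\begin{proof}
The estimates are trivial where $z$ is bounded, so we ignore the cutoff. Put $A=a|\bar a|^{-1/2}$. By~\eqref{eq:g}, the map $g_\eta^{-1}$ has the form
\[
x\mapsto x-Az^{-1}+O(z^{-2}),\qquad \log z\mapsto\log z-bz^{-1}+b_2z^{-2}+O(z^{-3}),
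\]
where $A$, $b$, $b_2$ are smooth functions of $(\eta,x)$. The second estimate of the lemma follows at once. Taylor's formula in $(x,\log z)$ gives
\[
(\cP-1)\tphi=z^{-1}\{(P-1)f_1-(Pb)D\varphi\}+z^{-2}\{(P-1)f_2+PR\}+O(z^{-3}[\varphi]),
\]
where
\[
R=b_2D\varphi+\tfrac12b^2D^2\varphi-\big(A\partial_x+b(D-1)\big)f_1 .
\]
The first bracket vanishes by~\eqref{eq:gamma}. Since $\int b\,d\omega=0$,
\[
\int R\,d\omega=(\beta_1-\bar A\mu_1')D\varphi+(\beta_2-\bar A\mu_2')D^2\varphi,
\]
where $\bar A=\bar a|\bar a|^{-1/2}$, $\beta_1=\int(b_2-A\partial_x\gamma+b\gamma)\,d\omega$ and $\beta_2=\int(\frac12b^2-b\gamma)\,d\omega$. By~\eqref{eq:sigma} and~\eqref{eq:gamma}, $\langle\beta_2\rangle=\sigma^2/2$.

As $1/|\bar A|=|\bar a|^{-1/2}$, we can solve $\bar A\mu_k'=\beta_k-\langle\beta_k\rangle$ on $\T$. Then
\[
PR=\langle\beta_1\rangle D\varphi+\langle\beta_2\rangle D^2\varphi+\sum_{k=1}^3r_kD^k\varphi
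\]
with smooth $r_k(\omega,x)$, independent of $\varphi$, that satisfy $\int r_k\,d\omega\equiv0$. Choose $\gamma_k$ with $(P-1)\gamma_k=-r_k$. We obtain
\[
(\cP-1)\tphi=z^{-2}\big(\langle\beta_1\rangle D\varphi+\langle\beta_2\rangle D^2\varphi\big)+O(z^{-3}[\varphi]).
\]

Invariance of $m$ now determines $\langle\beta_1\rangle$. Take $\varphi(z)=\varphi_0(z/L)$, where $\varphi_0\ge0$ is nonzero with compact support in $(0,\infty)$. Integrating over $M$ and then by parts,
\[
0=\ell L^{-3}\big(3\langle\beta_1\rangle+9\langle\beta_2\rangle\big)\int_0^\infty\varphi_0(\zeta)\zeta^{-4}\,d\zeta+O(L^{-4}).
\]
Letting $L\to\infty$ gives $\langle\beta_1\rangle=-3\langle\beta_2\rangle$.
\end{proof}

Suppose from now on that $\sigma>0$. Define
\begin{equation}\label{eq:w}
w=\sigma^{-2}(1-\cP)\widetilde{z^2},\qquad \varrho=\frac2{3\sigma^2\ell}\,(\cP-1)\widetilde{z^3}.
\end{equation}
By Lemma~\ref{lem:corr}, $w=1+O(z^{-1})$ and $\varrho=O(1)$. Also $y^2w$ and $y^3\varrho$ are smooth on $M$, so $w$ and $\varrho$ extend smoothly to the wall. Both vanish near the other wall.

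We shall use the function
\begin{equation}\label{eq:h}
h(\zeta)=(1+\zeta)e^{-\zeta}=1-\tfrac12\zeta^2+\tfrac13\zeta^3+O(\zeta^4),\qquad h''-\frac2\zeta h'=h .
\end{equation}

\begin{lemma}\label{lem:split}
We have $\int w\,dm=0$. For each $Z\ge1$ there is a decomposition $w=(1-\cP)\chi_Z+d_Z$ with
\[
\|\chi_Z\|_\infty\ll Z^2,\qquad\|\osc\chi_Z\|_2\ll Z^{1/2},\qquad d_Z\ge-C/Z .
\]
\end{lemma}

\begin{proof}
Let $\varphi(z)=2Z^2(1-h(z/Z))$ and $\chi_Z=\sigma^{-2}\tphi$. Then $[\varphi]\ll\min\{z,Z\}^2$, and the two bounds on $\chi_Z$ follow from Lemma~\ref{lem:corr}. Moreover $[z^2-\varphi]\ll z^3/Z$ and $\cA\varphi=-\sigma^2h(z/Z)$. Applying Lemma~\ref{lem:corr} to $z^2-\varphi$ gives
\[
d_Z=1-h(z/Z)+O(1/Z).
\]
Since $0\le h\le1$ on $[0,\infty)$, we get the lower bound. Finally, $\int w\,dm=\int d_Z\,dm\to0$ as $Z\to\infty$.
\end{proof}

\section{Limit laws for wall observables}\label{sec:wall}

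Let $z_j,w_j,\varrho_j$ be the functions of Section~\ref{sec:corr} for the walls $j\in\mathcal I$. Fix real numbers $\theta_j$ and put
\[
L=n^{1/3},\qquad U=\sum_j\theta_jw_j,\qquad Qf=e^{iU/L^2}\cP f,\qquad G=\sum_j\frac{\ell_j}{\sigma_j}\Phi(\theta_j)\varrho_j .
\]
Write $\|f\|_\bullet=\sup_\omega\int_\A|f(\omega,q)|\,dq$.

\begin{lemma}\label{lem:eigen}
We have $\int\varrho_j\,dm=1$. For $n\ge2$ there are uniformly bounded functions $H=H_n$ such that
\[
\|H-1\|_\bullet\ll L^{-1},\qquad\|\osc H\|_\bullet\ll L^{-2}\log L,\qquad\|QH-H-G/n\|_\bullet\ll L^{-4}\log L .
\]
\end{lemma}

\begin{proof}
Consider one wall with $\theta\neq0$, and drop the index. Let $\kappa$ be the root of $\kappa^2=-2i\theta/\sigma^2$ with positive real part. Then $\frac12\sigma^2\kappa^3=\Phi(\theta)/\sigma$. Put $\zeta=z/L$ and $\varphi(z)=h(\kappa\zeta)-1$. By~\eqref{eq:h}, we have $[\varphi]\ll\min\{\zeta^2,1\}$ and $\cA\varphi=-i\theta L^{-2}(1+\varphi)$. Write
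\[
\varphi=\frac{i\theta}{\sigma^2L^2}z^2+\frac{\kappa^3}{3L^3}z^3+\varphi_* .
\]
Then $[\varphi_*]\ll\min\{\zeta^4,\zeta^3\}$ and $\cA\varphi_*=-i\theta L^{-2}\varphi$. Use~\eqref{eq:w} for the first two terms and Lemma~\ref{lem:corr} for the third. This gives
\begin{equation}\label{eq:key}
(\cP-1)\tphi=-i\theta L^{-2}(w+\varphi)+L^{-3}\frac\ell\sigma\Phi(\theta)\varrho+O(L^{-3}\min\{\zeta,1\}).
\end{equation}
Note that $\|\min\{\zeta,1\}\|_\bullet\ll L^{-1}\log L$.

Integration by parts shows that $\int_0^\infty(h(\kappa\zeta)-1)\zeta^{-2}\,d\zeta=-\kappa$. Hence $\int\varphi\,dm=-\ell\kappa/L+O(L^{-2})$. Integrate~\eqref{eq:key} over $M$, multiply by $L^3$ and let $L\to\infty$. We find $\sigma^{-1}\Phi(\theta)\int\varrho\,dm=-i\theta\kappa$. Since $-i\theta\kappa=\frac12\sigma^2\kappa^3$, it follows that $\int\varrho\,dm=1$.

Now let $H=1+\sum_j\tphi_j$, with $\varphi_j=0$ when $\theta_j=0$. The bounds on $H$, $H-1$ and $\osc H$ follow from Lemma~\ref{lem:corr}. Since $U=\theta_j+O(z_j^{-1})$,
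\[
L^{-2}U\tphi_j=L^{-2}\theta_j\varphi_j+O(L^{-2}z_j^{-1}[\varphi_j])=L^{-2}\theta_j\varphi_j+O(L^{-3}\min\{\zeta_j,1\}).
\]
Combining this with~\eqref{eq:key}, all terms of order $L^{-2}$ cancel:
\[
(\cP-1)H+iL^{-2}UH=L^{-3}G+O\Big(L^{-3}\sum_j\min\{\zeta_j,1\}\Big).
\]
By~\eqref{eq:key} again, $(\cP-1)H=O(L^{-2})$. So the left side equals $QH-H+O(L^{-4})$.
\end{proof}

The next lemma holds for any probability-preserving map with transfer operator $\cP$. In Section~\ref{sec:proof} we apply it also to the motion of two tracers.

\begin{lemma}\label{lem:iterate}
Let $U$ be real and bounded, let $G$ be bounded, and let $Q=e^{iU/L^2}\cP$ with $L=n^{1/3}$. Suppose there are functions $H=H_n$ with
\[
\|H-1\|_1\ll L^{-1/2},\qquad \|QH-H-G/n\|_1\ll L^{-1/2}/n .
\]
Let $G^*=\lim_kk^{-1}S_kG$ and $\delta_k=\|k^{-1}S_kG-G^*\|_1$. Then for each $T>0$,
\[
\max_{l\le Tn}\|Q^l1-e^{lG^*/n}\|_1\ll L^{-1/2}+\delta_{[L]} .
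\]
\end{lemma}

\begin{proof}
The operator $Q$ is a contraction on $L^1$ and on $L^\infty$, and it commutes with multiplication by bounded invariant functions. Telescoping $Q^lH-H$ gives
\[
\Big\|Q^l1-1-\frac1n\sum_{r<l}Q^rG\Big\|_1\ll L^{-1/2}.
\]
Put $G_0=G-G^*$ and $k=[L]$. We have $\|Q^rG_0-\cP^rG_0\|_\infty\ll rL^{-2}$ and $\sum_{r<k}\cP^rG_0=\cP^{k-1}S_kG_0$. Hence $\|\sum_{r<k}Q^rG_0\|_1\ll k(\delta_k+L^{-1})$. Cutting $[0,l)$ into blocks of length $k$, we obtain
\[
\Big\|Q^l1-1-\frac{G^*}n\sum_{r<l}Q^r1\Big\|_1\ll L^{-1/2}+\delta_k .
\]
The sequence $(1+G^*/n)^l$ satisfies the same relation with no error. As $G^*$ is bounded, Gronwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Let $\varrho_j^*=\lim_kk^{-1}S_k\varrho_j$, so $\int\varrho_j^*\,dm=1$. By the mean ergodic theorem and Lemmas~\ref{lem:eigen} and~\ref{lem:iterate}, $Q^l1\to e^{tG^*}$ in $L^1$ whenever $l/n\to t$. Since $|Q^l1|\le1$ and $\operatorname{Re}\Phi(1)<0$, we see by taking a single nonzero $\theta_j$ that $\varrho_j^*\ge0$.

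Let $0=t_0<\dots<t_r$ and $l_k=[nt_k]-[nt_{k-1}]$. Let $Q_k$ and $G_k$ correspond to parameters $\theta_j^{k}$. The operators are contractions that commute with invariant functions, so
\[
\int Q_r^{l_r}\cdots Q_1^{l_1}1\,dm\to\int\exp\Big\{\sum_{k,j}(t_k-t_{k-1})\frac{\ell_j}{\sigma_j}\varrho_j^*\,\Phi(\theta_j^k)\Big\}dm .
\]
The left side is the joint characteristic function of the increments of $(W_n^{w_j})_{j\in\mathcal I}$. The right side is that of $(c_j(\varrho_j^*)^{2/3}W^j)_{j\in\mathcal I}$. So the finite-dimensional distributions converge jointly.

For tightness, apply Lemma~\ref{lem:split} with $Z=\delta L$, where $0<\delta<1$ and $n$ is large. By Proposition~\ref{prop:mart}, the contribution of $(1-\cP)\chi_Z$ to $W_n^{w_j}$ has supremum over $[0,T]$ of size $O(\delta^{1/2})$ in $L^2$. The contribution of $d_Z$ decreases by at most $C(\tau+n^{-1})/\delta$ over any time interval of length $\tau$. Let $n\to\infty$, then $\tau\to0$, then $\delta\to0$. This verifies the hypothesis of Proposition~\ref{prop:M1}.

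Thus the processes $W_n^{w_j}$ converge jointly in the product of the $\cM_1$ topologies. Almost surely their limits have no common jump times. Addition is $\cM_1$-continuous at such pairs~\cite[Corollary~12.7.1]{Whitt}, and the theorem follows.
\end{proof}

\section{Moment estimates for observables}\label{sec:moment}

In this section $u$ is regular. Consider a vector field $V=(V^0,\rho V^1,\rho^2V^2)$ on $M$ with $V^k\in C^\infty(M)$. Let $|V|_*$ be the sum of the functions $|\mathcal DV^k|$, where $\mathcal D$ runs over products of at most two of the operators $\partial_\omega$, $\rho\partial_x$, $\rho^2\partial_y$.

\begin{lemma}\label{lem:div}
Uniformly in $V$, we have $\|S_n\Div V\|_2\ll\sqrt n\,\big\||V|_*\big\|_2$.
\end{lemma}

\begin{proof}
Define $B=(\Gamma^{-1}\bs)\cdot(V^0,V^1,V^2)\in\cC^2$. Then $\E_0(B\bs)=(V^0,V^1,V^2)^T$, which means that $(\E_0B,\E_0(Bs))=V$. Put
\[
f_u=YB,\qquad f_s=\Div V-f_u .
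\]
By Proposition~\ref{prop:Y}, $\E_0f_s=0$. The function $f_u$ is a linear combination of the $V^k$ and their first derivatives along $\partial_\omega$, $\rho\partial_x$, $\rho^2\partial_y$. The coefficients lie in $\cC^1$ and do not depend on $V$. Hence, for some $\tau<1$,
\[
|B|+|f_u|+|f_s|+|Xf_u|\ll|V|_*(p),\qquad |f_s-\E_kf_s|\ll\tau^k|V|_*(p).
\]

The function $(\E_kf_s)\circ\hF^k$ depends only on $p$, so it is orthogonal to $f_s$. Therefore
\[
\int f_s\cdot f_s\circ\hF^k\,d\hm\ll\tau^k\big\||V|_*\big\|_2^2 .
\]
Next, apply Proposition~\ref{prop:Y} to the product $B\cdot f_u\circ\hF^{-k}$ and use~\eqref{eq:X}:
\[
\int f_u\cdot f_u\circ\hF^{-k}\,d\hm=-\int B\,\lambda_k^{-1}(Xf_u)\circ\hF^{-k}\,d\hm\ll\lambda^{-k}\big\||V|_*\big\|_2^2 .
\]
So $f_s$ and $f_u$ each have summable autocorrelations, and each satisfies the stated bound. The triangle inequality gives it for their sum. No estimate on the cross-correlations is needed.
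\end{proof}

For the quenched result, it is convenient to measure Birkhoff sums by
\[
N_n(f)=\Big\|\int_\A\max_{l\le n}|S_lf|\,dq\Big\|_{L^2(d\omega)} .
\]
This lies between the $L^1(m)$ and $L^2(m)$ norms of $\max_{l\le n}|S_lf|$. The maps $g_\omega$ preserve area, so
\begin{equation}\label{eq:trivial}
N_n(f)\le n\|f\|_\bullet .
\end{equation}
Decomposing $[0,l)$ into dyadic blocks, Lemma~\ref{lem:div} gives
\begin{equation}\label{eq:dyadic}
N_n(\Div V)\ll\sqrt n\,\log n\,\big\||V|_*\big\|_2,\qquad n\ge2 .
\end{equation}
Let $\|f\|_\partial=\sum_j\sup_\omega\int_\T|f|_{y_j=0}|\,dx$. Fix a smooth function $\vartheta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

\begin{prop}\label{prop:all}
Uniformly in $f\in C^\infty(M)$ with mean zero,
\[
N_n(f)\ll\big(\|f\|_\partial\,n^{2/3}+\|f\|_{C^3}\,n^{1/2}\big)\log n .
\]
\end{prop}

\begin{proof}
Let $f_1(q)=\int f\,d\omega$ and $f_2(y)=\int f_1\,dx$. Then $f=\Div V$ for the smooth field
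\[
V=(V^\omega,V^x,V^y)=\Big(\int_0^\omega(f-f_1)\,d\omega',\ \int_0^x(f_1-f_2)\,dx',\ \int_0^yf_2\,dy'\Big).
\]
The components $V^x$ and $V^y$ do not depend on $\omega$, and $V^y$ vanishes on both walls. Moreover
\[
|V^x|+|V^y|/\rho\ll\|f\|_\partial+\rho\|f\|_{C^1}.
\]
Put $V_Z=\vartheta(Z\rho)V$. Each application of $\rho\partial_x$ or $\rho^2\partial_y$ to $\vartheta(Z\rho)V^x/\rho$ or to $\vartheta(Z\rho)V^y/\rho^2$ gains a factor $\rho$. Hence
\[
|V_Z|_*\ll\|f\|_\partial\,\rho^{-1}1_{\{\rho\ge1/Z\}}+\|f\|_{C^3},\qquad \big\||V_Z|_*\big\|_2\ll\|f\|_\partial Z^{1/2}+\|f\|_{C^3}.
\]
The remainder $f-\Div V_Z=(1-\vartheta(Z\rho))f-Z\rho'\vartheta'(Z\rho)V^y$ is supported in $\{\rho\le2/Z\}$, and
\[
\|f-\Div V_Z\|_\bullet\ll\|f\|_\partial Z^{-1}+\|f\|_{C^1}Z^{-2}.
\]
Take $Z=n^{1/3}$ and apply~\eqref{eq:trivial} and~\eqref{eq:dyadic}.
\end{proof}

To improve on the exponent $2/3$, we use transport by the mean shear along the walls.

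\begin{prop}\label{prop:small}
There exists $\delta_0>0$ with the following property. If $v\in C^\infty(M)$ has mean zero and $\langle v\rangle_j=0$ for every attached wall, then $N_n(v)\ll n^{2/3-\delta_0}$.
\end{prop}

\begin{proof}
Consider one wall and drop the index. Let $\bar v(x)=\int v|_{y=0}\,d\omega$. On any interval where $\bar a\neq0$, the function
\[
\Theta(x)=-\sgn(\bar a)\,|\bar a|^{-1/2}\int_{x_0}^x\bar v\,|\bar a|^{-1/2}\,dx'
\]
solves $\bar a\Theta'+\frac12\bar a'\Theta=-\bar v$. For an attached wall, $\Theta$ is periodic because $\langle v\rangle=0$.

For a separated wall, define $\Theta$ in this way between consecutive zeros of $\bar a$. Its $k$th derivative is $O(d^{-k-1/2})$, where $d$ is the distance to the zeros. Replace $\Theta$ by $\vartheta(d/\eps)\Theta$ for small $\eps>0$. In both cases we now have a smooth function $\Theta$ on $\T$ such that
\[
r=\bar v+\bar a\Theta'+\tfrac12\bar a'\Theta\quad\text{satisfies}\quad\int_\T|r|\,dx\ll\eps^{1/2},
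\]
and $\|\Theta\|_{C^k}\ll\eps^{-k-1}$ for each $k$. Choose $\gamma_0(\omega,x)$ with
\[
(P-1)\gamma_0=v|_{y=0}-r+P\big(a\Theta'+\tfrac12\Theta\,\partial_xa\big).
\]
This is possible because the right side has mean zero in $\omega$.

Let $\chi$ be the sum over both walls of $\vartheta_0(y)\{\Theta(x)/y+\gamma_0(\omega,x)\}$, and put $f=(\cP-1)\chi$. By~\eqref{eq:g}, near each wall,
\[
f=-P\big(a\Theta'+\tfrac12\Theta\,\partial_xa\big)+(P-1)\gamma_0+O(y)=v|_{y=0}-r+O(y).
\]
Since $\rho f$ is smooth and $f$ is bounded, $f$ is smooth on $M$. Its norm involves only finitely many derivatives of $\Theta$, so $\|f\|_{C^3}\ll\eps^{-k_0}$ for an absolute constant $k_0$, which we take large enough for the bounds below.

Let $\chi_Z=\vartheta(Z\rho)\chi$, so that $\|\chi_Z\|_\infty\ll Z\eps^{-k_0}$. One step of the dynamics changes $x$ by $O(\rho)$ and $y$ by $O(\rho^2)$. Hence the values of $\chi_Z$ at a point and at any of its preimages differ by $O(\eps^{-k_0})$. It follows that $\osc\chi_Z\ll\eps^{-k_0}$, and that $f-(\cP-1)\chi_Z$ is $O(\eps^{-k_0})$ with support in $\{\rho\ll1/Z\}$. Letting $Z\to\infty$ shows that $f$ has mean zero. Taking $Z=\sqrt n$, Proposition~\ref{prop:mart} and~\eqref{eq:trivial} give $N_n(f)\ll\eps^{-k_0}\sqrt n$.

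Finally, $\|v-f\|_\partial\ll\eps^{1/2}$. Applying Proposition~\ref{prop:all} to $v-f$,
\[
N_n(v)\ll\big(\eps^{1/2}n^{2/3}+\eps^{-k_0}n^{1/2}\big)\log n .
\]
Now choose $\eps=n^{-1/(12k_0)}$.
\end{proof}

\section{Proof of Theorems~\ref{thm:wip} and~\ref{thm:quenched}}\label{sec:proof}

By Proposition~\ref{prop:sigma}, $\mathcal I$ is the set of all attached walls. Given $v$, put $v_0=\sum_{j\in\mathcal I}\langle v\rangle_jw_j$. Proposition~\ref{prop:small} gives
\begin{equation}\label{eq:v0}
N_n(v-v_0)\ll n^{2/3-\delta_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wip}]
By Proposition~\ref{prop:all}, $n^{-1}S_nf\to0$ in $L^1$ for every smooth $f$ with mean zero. So $F$ is ergodic and $\varrho_j^*=1$. By~\eqref{eq:v0}, $\sup_{[0,T]}|W_n^v-W_n^{v_0}|\to0$ in $L^1$ for each $T$. Theorem~\ref{thm:wall} now gives convergence with respect to $m$.

Since $F$ is ergodic and $\sup|W_n^v\circ F-W_n^v|\to0$, the convergence holds for every absolutely continuous probability measure by~\cite[Theorem~1]{Zw}.
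\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quenched}]
Fix $\theta\in\R$, and use the notation of Section~\ref{sec:wall} with $U=\theta v_0$. Then $G^*$ is the constant $\sum_j(\ell_j/\sigma_j)\Phi(\theta\langle v\rangle_j)$, and $e^{G^*}$ is the value at $\theta$ of the characteristic function of the claimed limit. By Proposition~\ref{prop:all}, $\delta_k\ll k^{-1/3}\log k$. Put
\[
\phi_n(\omega)=\int_\A e^{iS_nU/L^2}\,dq .
\]
Lemma~\ref{lem:iterate} gives $\int\phi_n\,d\omega=e^{G^*}+O(L^{-1/4})$.

For the second moment, consider $F_2(\omega,q,q')=(E\omega,g_\omega q,g_\omega q')$, with transfer operator $\cP_2$. Write $p=(\omega,q)$ and $p'=(\omega,q')$, and put
\[
U_2=U(p)-U(p'),\qquad H_2=H(p)\overline{H(p')},\qquad G_2=G(p)+\overline{G(p')}.
\]
The difference $\cP_2H_2-\cP H(p)\,\overline{\cP H(p')}$ is a covariance over the preimages of $\omega$. It is therefore bounded by $\osc H(p)\osc H(p')$. So Lemma~\ref{lem:eigen} gives, for $Q_2=e^{iU_2/L^2}\cP_2$,
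\[
\|H_2-1\|_1\ll L^{-1},\qquad\|Q_2H_2-H_2-G_2/n\|_1\ll L^{-4}\log^2L .
\]
Each term of $G_2$ involves only one tracer. Hence the ergodic averages of $G_2$ converge to $2\operatorname{Re}G^*$, with $L^1$ error at most $2\delta_k$, whether or not $F_2$ is ergodic. By Lemma~\ref{lem:iterate},
\[
\int|\phi_n|^2\,d\omega=\int Q_2^n1=|e^{G^*}|^2+O(L^{-1/4}).
\]
Thus $\|\phi_n-e^{G^*}\|_2^2\ll n^{-1/12}$. Together with~\eqref{eq:v0}, this shows that $\int_\A e^{i\theta n^{-2/3}S_nv}\,dq$ converges to $e^{G^*}$ in $L^2(d\omega)$ at a polynomial rate, with exponent independent of $\theta$.

Let $n_k=k^r$, with $r$ a large integer. By the Borel--Cantelli lemma and Fubini's theorem, for almost every $\omega$ the characteristic functions converge along $n_k$ for almost every $\theta$. This implies weak convergence along $n_k$. To fill the gaps, let
\[
B_k(\omega)=n_k^{-2/3}\int_\A\max_{n_k\le n\le n_{k+1}}|S_nv-S_{n_k}v|\,dq .
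\]
By invariance and Proposition~\ref{prop:all}, $\|B_k\|_2=n_k^{-2/3}N_{n_{k+1}-n_k}(v)\ll k^{-2/3}\log k$. This is square summable, so $B_k\to0$ almost everywhere. Since $n_{k+1}/n_k\to1$, the whole sequence converges.
\end{proof}

\section{Generic channel flows}\label{sec:generic}

\begin{prop}\label{prop:dense}
The regular velocity fields are open and dense among the bunched ones.
\end{prop}

\begin{proof}
By submultiplicativity, $\Lambda$ is upper semicontinuous and~\eqref{eq:branch} holds locally uniformly in $u$. So $\Gamma$ depends continuously on $u$ in the uniform norm, and spanning is an open condition. Simplicity of the zeros of $\bar a_0$ and $\bar a_1$ is also open. It is dense by Sard's theorem, because adding $(\tau\rho,0)$ to $u$ adds $\tau$ to both wall shears. It remains to show that spanning is dense.

Let $V_1=(\rho,0)$, and let $V_2$, $V_3$ have stream functions $\rho^2\cos2\pi x$ and $\rho^2\sin2\pi x$. The normalised components of these three no-slip fields span $\R^2$ at every point of $\A$. This remains true after pushing forward by any $g_\omega^k$. In the interior that is clear, and on the walls it follows from Section~\ref{sec:walls}.

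Fix $\omega_0\in\T$. At most one preimage of $\omega_0$ is periodic, so choose a nonperiodic preimage $\omega_{-1}$. The iterated preimages of $\omega_{-1}$ are distinct and nonperiodic. Choose six distinct points $\eta_1,\dots,\eta_6\in E^{-3}\omega_{-1}$. Extend each to a past of $\omega_0$ that converges to a fixed point of $E$. Among the points of depth at least $1$ in these six pasts, $\eta_l$ is isolated and occurs only once. Choose $\chi_l\in C^\infty(\T)$ vanishing near all the other points, with $\chi_l(\eta_l)=0$ and $\chi_l'(\eta_l)=1$. For $\tau\in\R^{18}$, replace $g_\omega$ by
\begin{equation}\label{eq:pert}
g_\omega\circ\exp\Big(\sum_{l,k}\tau_{lk}\,\chi_l(\omega)V_k\Big),
\end{equation}
where $\exp$ is the time-one map. This perturbation comes from a field in $\cU$ that tends to $u$ as $\tau\to0$. To see this, compose the isotopy generated by $u$ with $\exp(\beta(t)\sum\tau_{lk}\chi_lV_k)$, where $\beta$ is smooth, equal to $0$ near $t=0$ and equal to $1$ near $t=1$.

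Along the six pasts the maps $g$ are unchanged, while $\xi_{\eta_l}$ changes by $\sum_k\tau_{lk}V_k$. For $p=(\omega_0,q)$, let $\Sigma(\tau,p)\in(\R^2)^6$ list the six values of $(s^1,s^2)$. By~\eqref{eq:s}, the map $\tau\mapsto\Sigma(\tau,p)$ is affine and onto for every $q$.

Continue the six pasts to nearby $\omega$. Then $\Sigma$ is jointly $C^1$ in $(\tau,p)$ for small $\tau$. Indeed, $\tau$ can be regarded as an extra coordinate fixed by the dynamics, and~\eqref{eq:branch} still holds. So $\partial_\tau\Sigma(0,p)$ is onto for all $q$ and all $\omega$ in a closed interval around $\omega_0$.

Cover $\T$ by finitely many such intervals, and use all of their parameters at once in~\eqref{eq:pert}, say $\tau\in\R^N$. Over each interval, $\Sigma$ is then a submersion in $\tau$ for all small $\tau$. The collinear configurations in $(\R^2)^6$ form a finite union of submanifolds of codimension at least $4$. As $\dim M=3$, the pairs $(\tau,p)$ that give a collinear configuration lie in countably many $C^1$ manifolds of dimension at most $N-1$. (The interior and the boundary of $M$ are treated separately.) Their projection to $\R^N$ is a null set. So almost every small $\tau$ gives a spanning field.
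\end{proof}

Theorem~\ref{thm:generic} follows from Theorem~\ref{thm:wip} and Proposition~\ref{prop:dense}.

\begin{proof}[Proof of Theorem~\ref{thm:pois}]
For $u_0$ we have $\Lambda=1$, $\bar a_0=\bar a_1=C$ and $\bar u=C/6$. So on a neighbourhood of $u_0$ every field is bunched, both walls are attached and $\bar u\neq0$. Let $u$ be a regular field in this neighbourhood.

The displacement $\Delta(\omega,q)=x(1)-x(0)$ is smooth on $M$ and vanishes on the walls. By incompressibility, its mean is $\bar u$. So $v=\Delta-\bar u$ has mean zero and $\langle v\rangle_0=\langle v\rangle_1=-\bar u$. Also
\[
x(t)-x(0)-\bar u\,t=S_{[t]}v+O(1).
\]
Since $c_0W^0+c_1W^1$ has the law of $cW$, parts (a) and (b) follow from Theorems~\ref{thm:wip} and~\ref{thm:quenched}.
\end{proof}

\begin{rmk}\label{rmk:stokes}
In creeping flow, the velocity is determined at each instant by a body force $f(\omega,t,q)$ through the Stokes equations
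\[
-\nu\nabla^2u+\nabla\pi=f,\qquad\Div u=0,\qquad u|_{\partial\A}=0 .
\]
The map $f\mapsto u$ is a continuous linear surjection from the smooth forces onto $\cU$, so it is open. Hence Theorem~\ref{thm:pois} holds for an open and dense set of forces near any nonzero constant force along the channel.

The perturbations~\eqref{eq:pert} change $u$ only away from integer times. Starting from $u_0$, they give flows that are smooth in time. For every $\nu>0$, these solve the Navier--Stokes equations with a smooth force arbitrarily close to the constant one that drives $u_0$.
\end{rmk}

\appendix
\section{A criterion for $\cM_1$-convergence}

In the $\cM_1$ topology, two c\`adl\`ag paths are close if their graphs, completed by vertical segments at the jumps, have uniformly close order-preserving parametrisations; see~\cite[Chapter~12]{Whitt}. For a path $X$, define
\[
\drop(X;\tau,T)=\sup\{X(s)-X(t):0\le s\le t\le T,\ t-s\le\tau\}.
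\]

\begin{prop}\label{prop:M1}
Let $X_n$ and $X$ be random elements of $D[0,\infty)$, with $X$ continuous in probability. Suppose that the finite-dimensional distributions of $X_n$ converge to those of $X$, and that for all $T,\eps>0$,
\[
\lim_{\tau\to0}\limsup_{n\to\infty}\PP\big(\drop(X_n;\tau,T)>\eps\big)=0 .
\]
Then $X_n\to_wX$ in $(D[0,\infty),\cM_1)$.
\end{prop}

\begin{proof}
Let $t_1\le t\le t_2\le T$ with $t_2-t_1\le\tau$, and put $d=\drop(X_n;\tau,T)$. Then
\[
X_n(t_1)-d\le X_n(t)\le X_n(t_2)+d .
\]
So $X_n(t)$ lies within $d$ of the segment joining $X_n(t_1)$ to $X_n(t_2)$. Moreover, $d$ and finitely many values of $X_n$ control the supremum of $|X_n|$ on $[0,T]$ and the oscillation of $X_n$ near $0$ and $T$. These are the tightness conditions of~\cite[Theorem~12.12.3]{Whitt}. The finite-dimensional distributions identify the limit.
\end{proof}

\begin{thebibliography}{99}\small
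\bibitem{Aref} H.~Aref. Stirring by chaotic advection. \emph{J. Fluid Mech.} \textbf{143} (1984).
\bibitem{Baladi} V.~Baladi. \emph{Positive transfer operators and decay of correlations}. World Scientific, 2000.
\bibitem{Beth} L.~B\'ethencourt. Stable limit theorems for additive functionals of one-dimensional diffusion processes. arXiv:2104.06027.
\bibitem{BM} E.~Bouin and C.~Mouhot. Quantitative fluid approximation in transport theory: a unified approach. \emph{Probab. Math. Phys.} \textbf{3} (2022).
\bibitem{Bruin} H.~Bruin. On volume preserving almost Anosov flows. \emph{Monatsh. Math.} \textbf{201} (2023).
\bibitem{CL} M.~Chertkov and V.~Lebedev. Decay of scalar turbulence revisited. \emph{Phys. Rev. Lett.} \textbf{90} (2003).
\bibitem{CKM} I.~Chevyrev, A.~Korepanov and I.~Melbourne. Superdiffusive limits beyond the Marcus regime for deterministic fast-slow systems. \emph{Comm. Amer. Math. Soc.} \textbf{4} (2024).
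\bibitem{FT} N.~Fournier and C.~Tardif. One dimensional critical kinetic Fokker--Planck equations, Bessel and stable processes. \emph{Comm. Math. Phys.} \textbf{381} (2021).
\bibitem{FFMT} A.~C.~M.~Freitas, J.~M.~Freitas, I.~Melbourne and M.~Todd. Convergence to decorated L\'evy processes in non-Skorohod topologies for dynamical systems. \emph{Electron. J. Probab.} \textbf{29} (2024).
\bibitem{G04} S.~Gou\"ezel. Central limit theorem and stable laws for intermittent maps. \emph{Probab. Theory Related Fields} \textbf{128} (2004).
\bibitem{G07} S.~Gou\"ezel. Statistical properties of a skew product with a curve of neutral points. \emph{Ergodic Theory Dynam. Systems} \textbf{27} (2007).
\bibitem{JY} S.~W.~Jones and W.~R.~Young. Shear dispersion and anomalous diffusion by chaotic advection. \emph{J. Fluid Mech.} \textbf{280} (1994).
\bibitem{JMPVZ} P.~Jung, I.~Melbourne, F.~P\`ene, P.~Varandas and H.-K.~Zhang. Necessary and sufficient condition for $\cM_2$-convergence to a L\'evy process for billiards with cusps at flat points. \emph{Stoch. Dyn.} \textbf{21} (2021).
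\bibitem{JPZ} P.~Jung, F.~P\`ene and H.-K.~Zhang. Convergence to $\alpha$-stable L\'evy motion for chaotic billiards with several cusps at flat points. \emph{Nonlinearity} \textbf{33} (2020).
\bibitem{JZ} P.~Jung and H.-K.~Zhang. Stable laws for chaotic billiards with cusps at flat points. \emph{Ann. Henri Poincar\'e} \textbf{19} (2018).
\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} \textbf{104} (1986).
\bibitem{LP} G.~Lebeau and M.~Puel. Diffusion approximation for Fokker Planck with heavy tail equilibria: a spectral method in dimension 1. \emph{Comm. Math. Phys.} \textbf{366} (2019).
\bibitem{LT} V.~V.~Lebedev and K.~S.~Turitsyn. Passive scalar evolution in peripheral regions. \emph{Phys. Rev. E} \textbf{69} (2004).
\bibitem{LPZ} M.~Lenci, F.~P\`ene and H.-K.~Zhang. Limit theorems for dispersing billiards with infinite cusps. arXiv:2611.13786.
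\bibitem{LZ} T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} \textbf{157--158} (1988).
\bibitem{MPT} I.~Melbourne, F.~P\`ene and D.~Terhesiu. Multivariate stable mixing local limit theorem for intermittent diffeomorphisms and flows. arXiv:2610.15720.
\bibitem{MV} I.~Melbourne and P.~Varandas. Convergence to a L\'evy process in the Skorohod $\cM_1$ and $\cM_2$ topologies for nonuniformly hyperbolic systems, including billiards with cusps. \emph{Comm. Math. Phys.} \textbf{375} (2020).
\bibitem{MZ} I.~Melbourne and R.~Zweim\"uller. Weak convergence to stable L\'evy processes for nonuniformly hyperbolic dynamical systems. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{51} (2015).
\bibitem{PSV} G.~C.~Papanicolaou, D.~Stroock and S.~R.~S.~Varadhan. Martingale approach to some limit theorems. \emph{Duke Univ. Math. Ser.} \textbf{III} (1977).
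\bibitem{SWS} T.~H.~Solomon, E.~R.~Weeks and H.~L.~Swinney. Observation of anomalous diffusion and L\'evy flights in a two-dimensional rotating flow. \emph{Phys. Rev. Lett.} \textbf{71} (1993).
\bibitem{Tsujii} M.~Tsujii. Physical measures for partially hyperbolic surface endomorphisms. \emph{Acta Math.} \textbf{194} (2005).
\bibitem{Whitt} W.~Whitt. \emph{Stochastic-process limits}. Springer, 2002.
\bibitem{Zw} R.~Zweim\"uller. Mixing limit theorems for ergodic transformations. \emph{J. Theoret. Probab.} \textbf{20} (2007).
\end{thebibliography}

\end{document}
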